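\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\Sg}{\Sigma}

\begin{document}
\title{Equipartition of measures by counting fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Karasev's theorem that, for a prime power $q$, any $n$ measures are split into $q$ equal parts by the upper envelope of $q$ suitable functions from an $(n+1)$-dimensional measure separating space. The partition of a planar convex body into $q$ convex pieces of equal area and perimeter follows as well.

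These results rest on a Borsuk--Ulam type lemma for configuration spaces. We show that a counterexample to the lemma would give a map of a ball to itself whose fixed points, counted with signs, add up to a multiple of a prime instead of $1$. The only topological tools are the Brouwer degree and Sard's theorem.
\end{abstract}

\maketitle

\section{Introduction}

We derive the equipartition theorems of Karasev~\cite{kar} from the count of fixed points of a self-map of a ball. The argument treats all dimensions and all prime powers at once, and it needs no information about the cell structure or the cohomology of configuration spaces.

We begin with the terminology of~\cite{kar}. Throughout, $n\ge 1$, the space $X$ is compact, $\mu$ is a Borel probability measure on it, and $C(X)$ is the space of continuous real functions.

\begin{defn}
A linear subspace $L\subset C(X)$ of finite dimension is \emph{measure separating} if any two distinct functions in $L$ agree only on a set of $\mu$-measure zero.
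\end{defn}

\begin{defn}
Let $F=(u_1,\ldots,u_q)$ be a tuple of distinct functions from such a subspace. The \emph{partition $P(F)$} consists of the closed sets
$$
V_j=V_j(F)=\{x\in X : u_j(x)=\max_l u_l(x)\},\qquad j=1,\ldots,q.
$$
They cover $X$, and their pairwise intersections have measure zero.
\end{defn}

The main theorem is the following one (\cite[Theorem~1.3]{kar}, also~\cite[Theorem~3.2]{kha}).

\begin{thm}
\label{main}
Let $q$ be a prime power, let $L\subset C(X)$ be measure separating with $\dim L=n+1$, and let $\mu_1,\ldots,\mu_n$ be probability measures absolutely continuous with respect to $\mu$. Then there is a tuple $F$ of $q$ distinct functions from $L$ such that
$$
\mu_i(V_j(F))=\frac1q\qquad\text{for all } i=1,\ldots,n,\ j=1,\ldots,q.
$$
\end{thm}

The proof does not use the compactness of $X$, so we may take $X=\R^n$ with a Gaussian measure and let $L$ consist of the affine functions. The parts are then convex. Cutting the parts again, we split any $n$ absolutely continuous probability measures on $\R^n$ equally among any number of convex pieces. Sober\'on~\cite{sob} proved this corollary independently, using Dold's theorem. His partitions are also built in several rounds and need not have the form $P(F)$, so his result does not contain Theorem~\ref{main}.

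The known proofs of the full theorem go through Lemma~\ref{bu} below and establish it by a computation in a cell complex associated with the configuration space~\cite{kar,kha,bz}. Our contribution is a direct proof of that lemma. It is given in Section~\ref{bu-sec}, together with a comparison with the earlier ones.

The lemma also yields the other equipartition theorems of~\cite{kar}, and we include the short deductions. By a convex body in $S^n$ we mean the intersection of $S^n$ with a closed convex cone having interior points.

\begin{thm}
\label{func}
Let $q$ be a prime power and let $C$ be a convex body in $\R^n$ or in $S^n$, carrying an absolutely continuous probability measure $\mu$. Let $\phi_1,\ldots,\phi_{n-1}$ be real functions of a convex body, continuous in the Hausdorff metric. Then $C$ has a partition into convex bodies $V_1,\ldots,V_q$ of measure $1/q$ such that, for every $i$, the value $\phi_i(V_j)$ does not depend on $j$.
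\end{thm}

For the area and the perimeter in the plane this is the prime power case of the problem of Nandakumar and Ramana Rao~\cite{nr}; see also the independent work of Aronov and Hubard~\cite{ah}. The planar problem for an arbitrary number of parts was solved in~\cite{aak}.

\begin{thm}
\label{bdry}
Let $C\subset\R^n$ be a convex body and let $1\le k\le n$. Let $\mu_1,\ldots,\mu_k$ be probability measures on $C$ and $\nu_1,\ldots,\nu_{n-k}$ be probability measures on $\partial C$, absolutely continuous with respect to the volume and the surface area respectively. Then for every $q\ge 1$ there is a partition of $C$ into convex bodies $V_1,\ldots,V_q$ for which all the numbers $\mu_i(V_j)$ and $\nu_i(V_j\cap\partial C)$ equal $1/q$.
\end{thm}

The last statement is Karasev's extension of a theorem of Gromov and Memarian~\cite{gr,mem}.

\begin{thm}
\label{centers}
Let $q$ and $L$ be as in Theorem~\ref{main}, let $k<n$, let $\mu_1,\ldots,\mu_{n-k}$ be probability measures absolutely continuous with respect to $\mu$, and let $h:X\to\R^k$ be continuous. Suppose that points $c_1(F),\ldots,c_q(F)\in X$ are given whenever all the parts of $P(F)$ have interior points, that they depend continuously on $F$, and that they are permuted along with the functions in $F$. Then some $P(F)$ splits every $\mu_i$ into $q$ equal parts and satisfies $h(c_1(F))=\dots=h(c_q(F))$.
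\end{thm}

\section{Proof of Theorem~\ref{main}}
\label{main-sec}

This reduction is the one from~\cite{kar}. For a vector space $L$, let $F_q(L)\subset L^q$ be the \emph{configuration space} of tuples with pairwise distinct entries. The symmetric group $\Sg_q$ acts on $q$-tuples of any kind by $(\sigma x)_{\sigma(i)}=x_i$, and a map $f$ is \emph{equivariant} if $f(\sigma x)=\sigma f(x)$ for all $\sigma$ and $x$.

\begin{lem}
\label{bu}
Let $q>1$ be a power of a prime $p$, and let
$$
f=(f_1,\ldots,f_q) : F_q(\R^{n+1})\to(\R^n)^q
$$
be continuous and equivariant. Then $f_1(x)=\dots=f_q(x)$ for some $x\in F_q(\R^{n+1})$.
\end{lem}

To deduce the theorem, identify $L$ with $\R^{n+1}$ and consider the equivariant map with components
$$
f_j(F)=\big(\mu_1(V_j(F)),\ldots,\mu_n(V_j(F))\big).
$$
For $F=(u_1,\ldots,u_q)\in F_q(L)$, let $e(F)\subset X$ be the set where some two of the $u_j$ agree. It is a null set for every $\mu_i$. At any point outside $e(F)$ the values of the $u_j$ are distinct, so their order survives a sufficiently small change of $F$. Hence, if $F^m\to F$, the indicator of $V_j(F^m)$ tends to that of $V_j(F)$ almost everywhere, and $f$ is continuous by dominated convergence.

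Lemma~\ref{bu} gives $F$ with $\mu_i(V_1)=\dots=\mu_i(V_q)$ for every $i$. These $q$ numbers add up to $1$, and the theorem follows. \qed

\section{Proof of Lemma~\ref{bu}}
\label{bu-sec}

For $n=1$ the lemma goes back to Fuks~\cite{fuks} ($p=2$) and Vassiliev~\cite{vas}. In~\cite{kar} it is derived from the nonvanishing of an Euler class. That proof, like the one of~\cite[Theorem~1.10]{kha}, computes a boundary operator with twisted coefficients in the Fuks cell decomposition. Blagojevi\'c and Ziegler~\cite{bz} construct a compact cell model of the configuration space and apply equivariant obstruction theory; they also show that the lemma fails when $q$ is not a prime power. In~\cite[Section~2]{aak} a count of zeros replaces obstruction theory, but the cell model and its boundary computation are still needed. There are further proofs for powers of two (see~\cite{gr,mem} and~\cite[Remark~1.9]{kar}) and for primes~\cite{blz,gk}.

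Two ideas below are borrowed. Shuffles and the divisibility of binomial coefficients are already the core of Vassiliev's computation. Computing a degree by grouping points into classes under partially order-preserving permutations is the method of Avvakumov and Karasev~\cite[Section~4]{ak} for envy-free division of a segment. What appears to be new is the map~\eqref{lift}, which turns the lemma into a statement about fixed points in a ball.

We use two textbook facts.

\begin{itemize}
\item[(A)] \emph{Let a smooth map $g:\R^d\to\R^d$ send a closed ball $B$ centered at the origin into its interior, and let $\det(I-Dg(y))\neq 0$ at every fixed point $y\in B$. Then these fixed points are finite in number, and}
$$
\sum_{y\in B,\ g(y)=y}\sgn\det(I-Dg(y))=1.
$$
Indeed, the sum is the Brouwer degree of $y-g(y)$ on $B$, and the homotopy $y-sg(y)$, $0\le s\le 1$, has no zeros on $\partial B$; see~\cite[\S\S5--6]{mil}.

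\item[(B)] \emph{Let $E$ be a finite-dimensional vector space, and let $H:\R^d\times E\to\R^d$ be smooth with everywhere surjective derivative. Then $0$ is a regular value of $H(\cdot,Q)$ for almost every $Q\in E$.} This is Sard's theorem with a parameter~\cite[Chapter~2, \S3]{gp}.
\end{itemize}

\smallskip
\emph{Step 1: making points distinct.}
Put $Y=(\R^n)^q$, with the Euclidean norm. Fix a smooth function $\kappa:\R^n\to[0,\infty)$ with $\kappa(0)=1$ and $\kappa(v)=0$ for $|v|\ge 1$. For $y=(y_1,\ldots,y_q)\in Y$ we lift each point to $\R^{n+1}$, to a height that counts its earlier neighbors:
\begin{equation}
\label{lift}
t_i(y)=\sum_{j<i}\kappa(y_i-y_j),\qquad
\lambda(y)=\big((y_1,t_1(y)),\ldots,(y_q,t_q(y))\big).
\end{equation}
If $i<l$ and $y_i=y_l$, then $t_l(y)-t_i(y)=\sum_{i\le j<l}\kappa(y_i-y_j)\ge\kappa(0)=1$. So the lifted points are always distinct, and $\lambda$ is a smooth map $Y\to F_q(\R^{n+1})$.

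\smallskip
\emph{Step 2: the symmetry that $\lambda$ retains.}
Given $y\in Y$, join two indices $i,j$ by an edge if $|y_i-y_j|\le 1$, and call the connected components of this graph the \emph{clusters} of $y$. A \emph{shuffle} of $y$ is a permutation in $\Sg_q$ that is increasing on every cluster. We claim that for any shuffle $\sigma$ of $y$
\begin{equation}
\label{local}
\lambda(\sigma z)=\sigma\lambda(z)\qquad\text{for all $z$ in a neighborhood of $y$.}
\end{equation}
Indeed, for $z$ near $y$ the term $\kappa(z_i-z_j)$ vanishes unless $i$ and $j$ lie in the same cluster of $y$, and in that case $\sigma(j)<\sigma(i)$ is equivalent to $j<i$. Therefore
$$
t_{\sigma(i)}(\sigma z)=\sum_{j:\ \sigma(j)<\sigma(i)}\kappa(z_i-z_j)=\sum_{j<i}\kappa(z_i-z_j)=t_i(z).
$$

Write $y\sim\sigma y$ when $\sigma$ is a shuffle of $y$. The clusters of $\sigma y$ are the images under $\sigma$ of the clusters of $y$. Hence $\sigma^{-1}$ is a shuffle of $\sigma y$, and $\tau\sigma$ is a shuffle of $y$ for every shuffle $\tau$ of $\sigma y$. Thus $\sim$ is an equivalence relation. For instance, if $a$ is close to $b$ and $c$ is far from both, then $(a,b,c)$, $(a,c,b)$, $(c,a,b)$ form one class.

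Different shuffles of $y$ give different points $\sigma y$, because $\lambda(\sigma y)=\sigma\lambda(y)$ and the entries of $\lambda(y)$ are distinct. To choose a shuffle is to choose the images of the clusters. So, if the clusters have sizes $q_1,\ldots,q_r$, the class of $y$ has exactly
$$
\frac{q!}{q_1!\cdots q_r!}
$$
elements. \emph{For $r\ge 2$ this number is divisible by $p$.} Indeed, it is a multiple of $\binom{q}{q_1}$, and the prime power $q$ divides $q_1\binom{q}{q_1}=q\binom{q-1}{q_1-1}$ but does not divide $q_1$.

\smallskip
\emph{Step 3: scaling and general position.}
For $y\in Y$ put $\diam y=\max_{i,j}|y_i-y_j|$. Suppose the lemma fails for $f$, so that $\diam f(x)>0$ for all $x$. Replace each $f_i$ by $\sum_j(f_i-f_j)/\diam f$. The new map is continuous and equivariant, with $|f_i|\le q-1$ and $\diam f=q$. Let $B=\{y\in Y:|y|\le q^2\}$. On the compact invariant set $K=\bigcup_{\sigma}\sigma\lambda(B)\subset F_q(\R^{n+1})$ we have
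\begin{equation}
\label{bounds}
|f(x)|<q^2\qquad\text{and}\qquad\diam f(x)>q-1.
\end{equation}
These inequalities persist under perturbations that are uniformly small on $K$. Approximate $f$ on $K$ by a polynomial map $\tilde f$ and pass to the average $\frac1{q!}\sum_\sigma\sigma^{-1}\tilde f(\sigma x)$, which does not increase the error. In this way we may assume that $f$ is polynomial, equivariant, and satisfies~\eqref{bounds} on $K$.

Let $E$ be the space of polynomial maps $Q:\R^{n+1}\to\R^n$ of degree at most $2q-2$. Each map
$$
f^Q(x)=f(x)+\big(Q(x_1),\ldots,Q(x_q)\big)
$$
is equivariant. The values of $Q\in E$ at $q$ distinct points $x_1,\ldots,x_q$ can be prescribed arbitrarily, by means of the polynomials $w\mapsto\prod_{j\neq i}|w-x_j|^2$. Hence the derivative of $H(y,Q)=y-f^Q(\lambda(y))$ with respect to $Q$ is everywhere surjective. By (B), we can choose $Q$ such that $0$ is a regular value of $H(\cdot,Q)$, and so small that $f^Q$ still satisfies~\eqref{bounds} on $K$. Then
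$$
g=f^Q\circ\lambda : Y\to Y
$$
sends $B$ into its interior and satisfies the hypotheses of (A).

\smallskip
\emph{Step 4: the count.}
Let $y\in B$ be a fixed point of $g$. By~\eqref{bounds}, $\diam y=\diam g(y)>q-1$, so $y$ has at least two clusters and the size of its class is divisible by $p$. If $\sigma$ is a shuffle of $y$, then~\eqref{local} and the equivariance of $f^Q$ give $g(\sigma z)=\sigma g(z)$ for $z$ near $y$. Hence $\sigma y\in B$ is also a fixed point, and
$$
I-Dg(\sigma y)=\sigma\,(I-Dg(y))\,\sigma^{-1}.
$$
So the fixed points in $B$ split into classes of sizes divisible by $p$, and $\det(I-Dg)$ is constant on each class. The sum in (A) is then divisible by $p$. Since it equals $1$, this is a contradiction. \qed

\begin{rem}
In the cellular proofs one has to track the action of $\Sg_q$ on the orientations of the cells and of the target, which is why twisted coefficients appear there. Here the source and the target of $g$ are the same space, and the only fact needed about signs is that conjugate matrices have equal determinants.
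\end{rem}

\section{Proof of Theorem~\ref{func}}

In the remaining theorems the quantities to be equalized may be undefined or discontinuous when a part degenerates. As in~\cite{kar}, we define them only on equipartitions and then extend.

\begin{lem}
\label{ext}
Let $q>1$ and $L$ be as in Theorem~\ref{main}, and let $\mu_1,\ldots,\mu_k$, where $1\le k\le n$, be probability measures absolutely continuous with respect to $\mu$. Put
$$
Z=\{F\in F_q(L) : \mu_i(V_j(F))=1/q\ \text{ for all } i,j\}.
$$
Then for every continuous equivariant map $\psi:Z\to(\R^{n-k})^q$ there is $F\in Z$ with $\psi_1(F)=\dots=\psi_q(F)$.
\end{lem}

\begin{proof}
The set $Z$ is invariant, and it is closed in $F_q(L)$ by Section~\ref{main-sec}. Extend $\psi$ to $F_q(L)$ by Tietze's theorem, and average over $\Sg_q$ to make the extension equivariant. Now apply Lemma~\ref{bu} to $f_j=(\mu_1(V_j),\ldots,\mu_k(V_j),\psi_j)$. The first $k$ coordinates show that the resulting $F$ lies in $Z$.
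\end{proof}

For $F\in Z$ no part $V_j$ is contained in the null set $e(F)$. So there are points $z_1,\ldots,z_q\in X$ with
\begin{equation}
\label{strict}
u_j(z_j)>u_l(z_j)\qquad\text{for all } l\neq j.
\end{equation}
In particular, every $V_j$ has interior points.

For Theorem~\ref{func} take $X=C$, $k=1$, and $\mu_1=\mu$. Let $L$ consist of the restrictions to $C$ of the affine functions on $\R^n$, or of the linear functions on $\R^{n+1}$ in the spherical case. For $F\in Z$ the parts are convex bodies, and we put $\psi_j=(\phi_1(V_j),\ldots,\phi_{n-1}(V_j))$. By Lemma~\ref{ext}, it suffices to check that $V_j(F^m)\to V_j(F)$ in the Hausdorff metric when $F^m\to F$ in $Z$.

Every limit point of a sequence $x^m\in V_j(F^m)$ lies in $V_j(F)$. Conversely, let $x\in V_j(F)$ and $0<s\le 1$. By~\eqref{strict}, the point $(1-s)x+sz_j$ satisfies $u_j>u_l$ for all $l\ne j$. In the spherical case it is therefore nonzero, and we project it radially to $S^n$. The resulting point of $C$ belongs to $V_j(F^m)$ for all large $m$, and it tends to $x$ as $s\to 0$. Since $C$ is compact, these two properties give the Hausdorff convergence. \qed

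\section{Proof of Theorems~\ref{bdry} and~\ref{centers}}

For Theorem~\ref{bdry}, first let $q>1$ be a prime power. Take $X=C$ with the normalized volume, and let $L$ be the space of affine functions. For $F\in Z$ and $j\neq l$, the function $u_j-u_l$ takes both signs on $C$ by~\eqref{strict}. Its zero hyperplane thus passes through the interior of $C$ and meets $\partial C$ in a set of zero surface area. The argument of Section~\ref{main-sec} now shows that the numbers $\nu_i(V_j\cap\partial C)$ are continuous on $Z$ and that their sum over $j$ is $1$. Lemma~\ref{ext} makes them all equal to $1/q$.

For a product $q=q'q''$ we use induction. Cut $C$ into $q'$ parts. Each part $V$ is a convex body with $V\cap\partial C\subset\partial V$, and the restrictions of $q'\mu_i$ to $V$ and of $q'\nu_i$ to $V\cap\partial C$ satisfy the hypotheses of the theorem for $V$. It remains to cut each $V$ into $q''$ parts.

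For Theorem~\ref{centers}, define $Z$ by the $n-k\ge 1$ given measures. By~\eqref{strict}, the points $c_j(F)$ are defined for all $F\in Z$, and Lemma~\ref{ext} applies to $\psi_j(F)=h(c_j(F))$. \qed

\begin{thebibliography}{99}

\bibitem{aak}
A.~Akopyan, S.~Avvakumov, R.~Karasev,
\emph{Convex fair partitions into an arbitrary number of pieces}, arXiv:1804.03057.

\bibitem{ah}
B.~Aronov, A.~Hubard,
\emph{Convex equipartitions of volume and surface area}, arXiv:1010.4611.

\bibitem{ak}
S.~Avvakumov, R.~Karasev,
\emph{Envy-free division using mapping degree}, Mathematika \textbf{67} (2021), 36--53; arXiv:1907.11183.

\bibitem{blz}
P.V.M.~Blagojevi\'c, W.~L\"uck, G.M.~Ziegler,
\emph{Equivariant topology of configuration spaces}, J. Topology \textbf{8} (2015), 414--456; arXiv:1207.2852.

\bibitem{bz}
P.V.M.~Blagojevi\'c, G.M.~Ziegler,
\emph{Convex equipartitions via equivariant obstruction theory}, Israel J. Math. \textbf{200} (2014), 49--77; arXiv:1202.5504.

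\bibitem{fuks}
D.B.~Fuks,
\emph{Cohomology of the braid group mod $2$}, Funct. Anal. Appl. \textbf{4} (1970), 143--151.

\bibitem{gk}
S.~Ghosh, A.~Kumar,
\emph{Revisiting the Nandakumar--Ramana Rao conjecture}, arXiv:2510.25186.

\bibitem{gr}
M.~Gromov,
\emph{Isoperimetry of waists and concentration of maps}, Geom. Funct. Anal. \textbf{13} (2003), 178--215.

\bibitem{gp}
V.~Guillemin, A.~Pollack,
\emph{Differential Topology}, Prentice-Hall, 1974.

\bibitem{kar}
R.N.~Karasev,
\emph{Equipartition of several measures}, arXiv:1011.4762.

\bibitem{kha}
R.~Karasev, A.~Hubard, B.~Aronov,
\emph{Convex equipartitions: the spicy chicken theorem}, Geom. Dedicata \textbf{170} (2014), 263--279; arXiv:1306.2741.

\bibitem{mem}
Y.~Memarian,
\emph{On Gromov's waist of the sphere theorem}, J. Topol. Anal. \textbf{3} (2011), 7--36.

\bibitem{mil}
J.~Milnor,
\emph{Topology from the Differentiable Viewpoint}, University Press of Virginia, 1965.

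\bibitem{nr}
R.~Nandakumar, N.~Ramana Rao,
\emph{`Fair' partitions of polygons: an introduction}, arXiv:0812.2241.

\bibitem{sob}
P.~Sober\'on,
\emph{Balanced convex partitions of measures in $\R^d$}, Mathematika \textbf{58} (2012), 71--76; arXiv:1010.6191.

\bibitem{vas}
V.A.~Vassiliev,
\emph{Braid group cohomologies and algorithm complexity}, Funct. Anal. Appl. \textbf{22} (1988), 182--190.

\end{thebibliography}

\end{document}
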